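\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\SA}{{\mathcal{A}}}
\newcommand{\SD}{{\mathcal{D}}}
\newcommand{\SH}{{\mathcal{H}}}
\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\ST}{{\mathcal{T}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\too}{\longrightarrow}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

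\title[Isomorphisms between Deligne--Hitchin spaces]{Isomorphisms between Deligne--Hitchin moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all biholomorphisms between the Deligne--Hitchin moduli spaces of an almost simple complex group over compact Riemann surfaces of genus at least $4$. Each one is composed of a conformal or anticonformal map of the surfaces, an automorphism of the group, a twist by a central character and a rescaling of the twistor parameter. In particular, the holomorphic automorphism group is the semidirect product of $\CC^*$ with an explicit finite group. We also classify the biholomorphisms between Hodge moduli spaces, and find that all of them are algebraic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected Riemann surface of genus $g\geq 3$, let $G$ be a nontrivial connected semisimple complex algebraic group, and fix a topological type $\delta\in\pi_1(G)$. The Deligne--Hitchin moduli space $\SD(X)=\SD^\delta(X,G)$ is a complex analytic space with a map $\lambda:\SD(X)\to\PP^1$. The fibres over $0$ and $\infty$ are moduli spaces of Higgs bundles on $X$ and on the conjugate surface $\overline X$. The part over $\CC^*$ is the product $R(X)\times\CC^*$, where $R(X)$ is the component of type $\delta$ of the character variety $\Hom(\pi_1(X),G)/\!\!/G$. The part over $\CC$ is the Hodge moduli space $\SH(X)$ of $\lambda$-connections. Deligne introduced $\SD(X)$ as a description of the twistor space of Hitchin's hyperk\"ahler metric (see \cite{Si}).

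Biswas, G\'omez, Hoffmann and Logares proved for $G=\SL(r,\CC)$ that the analytic space $\SD(X)$ determines the unordered pair $\{X,\overline X\}$ \cite{BGHL}. This was extended to semisimple groups in \cite{BGH}. Much less is known about the isomorphisms themselves. Biswas and Heller computed the identity component of the automorphism group in rank one \cite{BHe}. In higher rank, Biswas, Heller and R\"oser showed that automorphisms homotopic to the identity send fibres of $\lambda$ to fibres \cite[\S~5]{BHR}. Hu, Huang and Zong extended this to generalized twistor spaces and placed the identity component in an exact sequence \cite[Theorem 5.4]{HHZ}. To our knowledge, the automorphism group has not been determined for any nonabelian $G$.

The individual fibres of $\lambda$ are far from rigid. For example, Baraglia computed the holomorphic automorphism group of the moduli space of $\SL(r,\CC)$-Higgs bundles, and it is infinite dimensional \cite{Ba}. We show that the total space nevertheless admits only the following maps.

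\begin{definition}\label{def:basic}
Let $X$ and $X'$ be compact Riemann surfaces. Consider
\begin{itemize}
\item a diffeomorphism $\sigma:X'\to X$ which is holomorphic (put $s=1$) or antiholomorphic (put $s=-1$),
\item a class $\tau\in\Out(G)$ with $\tau(\delta)=s\delta$,
\item a homomorphism $\chi:\pi_1(X)\to Z(G)$ to the centre of $G$, and
\item a number $c\in\CC^*$.
\end{itemize}
The \emph{basic transformation} $\ST_{\sigma,\tau,\chi,c}:\SD(X)\to\SD(X')$ is the biholomorphism given on $R(X)\times\CC^*$ by
$$\ST_{\sigma,\tau,\chi,c}(\rho,\lambda)\ =\ \big((\chi\cdot(\tau\circ\rho))\circ\sigma_*,\ c\lambda^{s}\big).$$
\end{definition}

Lemma \ref{lem:extend} checks that this formula extends over $0$ and $\infty$.

\begin{theorem}[See Theorems \ref{thm:hodge} and \ref{thm:main}]\label{thm:intro}
Let $G$ be almost simple, and let $X$ and $X'$ have genus at least $4$.
\begin{enumerate}
\item Every biholomorphism $\SD(X)\to\SD(X')$ is a basic transformation $\ST_{\sigma,\tau,\chi,c}$ for a unique quadruple $(\sigma,\tau,\chi,c)$.
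\item Every biholomorphism $\SH(X)\to\SH(X')$ is the restriction of a basic transformation with $s=1$. In particular, it is algebraic.
\end{enumerate}
\end{theorem}

No compatibility with $\lambda$, with the symplectic forms or with the real structure is assumed. As an example, suppose that $G=\SL(r,\CC)$ with $r\geq3$, and that $X$ has no conformal or anticonformal symmetry other than the identity. Then
$$\Aut(\SD(X))\ \cong\ \CC^*\times\big((\ZZ/r\ZZ)^{2g}\rtimes\ZZ/2\ZZ\big).$$

The main step is to recover the scaling action of $\CC^*$ from the complex structure of $\SH(X)$. Let $\xi$ be the vector field which generates this action.

\begin{theorem}[See Proposition \ref{prop:functions} and Theorem \ref{thm:fields}]\label{thm:introfields}
Let $G$ be semisimple and $g\geq3$. Every holomorphic function on the smooth locus of $\SH(X)$ has the form $f(\lambda)$, and every holomorphic vector field on it has the form $f(\lambda)\xi$, with $f$ entire.
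\end{theorem}

To prove this we work to second order in $\lambda$ around a smooth Hitchin fibre. The Bockstein operator of this thickening is the de Rham differential of the Hitchin base. As a result, single-valued functions are constant to first order, while each class in the first cohomology of the fibre gives a multivalued function. A vector field tangent to the fibres of $\lambda$ takes these multivalued functions to single-valued ones. This leaves only two possible weights for its leading term, and both are excluded when $G$ is semisimple.

By Theorem \ref{thm:introfields}, a biholomorphism of Hodge moduli spaces is $\CC^*$-equivariant. It therefore restricts to the moduli spaces of semistable $G$-bundles, whose isomorphisms are known \cite{KP,BHo,Fr}. An automorphism which is trivial on that subspace gives a vector field defined outside codimension two, and a second application of the theorem shows that this field is zero.

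Several ingredients have precedents. Hitchin paired Hamiltonian vector fields with a K\"ahler class on the Hitchin fibres in \cite{Hi3}, and Frenkel and Teleman described the cohomology of functions on the stack of Higgs bundles by differential forms on the Hitchin base \cite{FT}. The absence of nonconstant \emph{algebraic} functions on moduli spaces of connections appears in \cite{Ar,BR}. Our multivalued functions are truncated analogues of the logarithms of the coordinates in \cite{GMN}. Vector fields are used to recognize the $\CC^*$-action or its fixed locus in \cite{Ba,BGHL,BGH}. Normalizing an automorphism on the moduli space of bundles and then extending across codimension two is a technique used for moduli stacks in \cite{ABG}.

Section \ref{sec:moduli} collects the known facts about the moduli spaces that we use, and Section \ref{sec:basic} treats the basic transformations. Section \ref{sec:local} contains the computation near a Hitchin fibre. Theorem \ref{thm:introfields} is proved in Section \ref{sec:fields} and Theorem \ref{thm:intro} in Section \ref{sec:main}. Section \ref{sec:GL} shows that both fail for $\GL(r,\CC)$.

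\section{Hodge and Deligne--Hitchin moduli spaces}\label{sec:moduli}

Until Section \ref{sec:GL}, the group $G$ is semisimple and all surfaces have genus at least $3$. Moduli spaces carry their reduced structure and the analytic topology. Put $n=(g-1)\dim G$.

Let $E$ be a holomorphic principal $G$-bundle on $X$, with Atiyah bundle $\At(E)$. A \emph{$\lambda$-connection} on $E$ is a homomorphism $D:TX\to\At(E)$ whose composition with $\At(E)\to TX$ is multiplication by $\lambda\in\CC$. Let $\SH=\SH(X)=\SH^\delta(X)$ be the moduli space of semistable pairs $(E,D)$ with $E$ of type $\delta$. It has a function $\lambda:\SH\to\CC$ and an action $t\cdot(E,D)=(E,tD)$ of $\CC^*$. The generator $\xi$ of this action satisfies $\xi(\lambda)=\lambda$. The fibre $M=\lambda^{-1}(0)$ is the moduli space of Higgs bundles. It contains the projective moduli space $N=N(X)$ of semistable $G$-bundles of type $\delta$ as the closed subvariety of pairs $(E,0)$.

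Taking the monodromy of $\lambda^{-1}D$ identifies $\SH\setminus M$ with $R(X)\times\CC^*$. The space $\SD(X)$ is obtained by gluing $\SH^\delta(X)$ to $\SH^{-\delta}(\overline X)$ along $(\rho,\lambda)\mapsto(\rho,\lambda^{-1})$.

Let $N^\circ\subset N$, $M^\circ\subset M$ and $\SH^\circ\subset\SH$ be the Zariski open subsets of stable objects with automorphism group $Z(G)$. Let $\SA\subset\SH^\circ$ be the Zariski open subset of pairs $(E,D)$ with $E\in N^\circ$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The varieties $N$, $M$ and $\SH$ are irreducible, of dimensions $n$, $2n$ and $2n+1$. The subsets $N^\circ$, $M^\circ$ and $\SH^\circ$ are nonempty and smooth, and $\lambda:\SH^\circ\to\CC$ is a submersion with zero fibre $M^\circ$. The map $\SA\to N^\circ$ is a vector bundle on which $\CC^*$ acts by scalars. The function $\lambda$ is linear on its fibres, with kernel $\SA\cap M=T^*N^\circ$. See \cite{Fa,Si,BGH}.

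\item[(F2)] The manifold $M^\circ$ has a holomorphic symplectic form $\Omega$ with $L_\xi\Omega=\Omega$. The Hitchin map
$$h:M\too B=\bigoplus_i H^0(X,K_X^{d_i})$$
is proper and equivariant. Here $\dim B=n$, and $\CC^*$ acts on the $i$-th summand with weight $d_i\geq2$. The fibre $h^{-1}(0)$ has dimension $n$. Over a nonempty Zariski open set $B^\circ\subset B$, the fibres $M_b=h^{-1}(b)$ lie in $M^\circ$ and are connected Lagrangian complex tori, and $h$ is a submersion. See \cite{Hi2,Fa,Gi,DP}.

\item[(F3)] The complement of $T^*N^\circ$ in $M^\circ$ has codimension at least two \cite[Theorem II.6]{Fa}. There is no nonzero holomorphic $1$-form on $N^\circ$; see \cite[\S~2]{BGHL} and \cite[\S~4]{BGH}.

\item[(F4)] The space $\SH^\circ$ is the part over $\CC$ of the twistor space of a hyperk\"ahler metric on $M^\circ$. Explicitly, there is a diffeomorphism $\SH^\circ\cong M^\circ\times\CC$ over $\CC$, equal to the identity on the zero fibre, for which the lines $\{x\}\times\CC$ are holomorphic. The fibre over $\lambda$ has the holomorphic symplectic form
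$$\Omega_\lambda\ =\ \Omega+\kappa\lambda\,\omega+\kappa'\lambda^2\,\overline\Omega,$$
where $\omega$ is a K\"ahler form on $M^\circ$ and $\kappa,\kappa'$ are nonzero constants. See \cite{Hi1,HKLR,Fu} and \cite[\S~4]{Si}.
\end{enumerate}

\section{Basic transformations}\label{sec:basic}

\begin{lemma}\label{lem:extend}
The formula in Definition \ref{def:basic} extends to a biholomorphism $\SD(X)\to\SD(X')$. If $s=1$, it restricts to algebraic isomorphisms $\SH(X)\to\SH(X')$ and $N(X)\to N(X')$. If $s=-1$, it exchanges the fibres over $0$ and $\infty$.
\end{lemma}

\begin{proof}
Let $P_\chi$ be the $Z(G)$-bundle with monodromy $\chi$. A $\lambda$-connection $D$ on $E$ induces one on the twisted bundle $\tau_*E\otimes P_\chi$, which we also denote by $D$. This operation works in families and preserves semistability.

If $s=1$, the map
$$(E,D)\ \longmapsto\ \big(\sigma^*(\tau_*E\otimes P_\chi),\ c\,\sigma^*D\big)$$
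is an isomorphism $\SH^\delta(X)\to\SH^\delta(X')$. With $c^{-1}$ in place of $c$, the same expression is an isomorphism $\SH^{-\delta}(\overline X)\to\SH^{-\delta}(\overline{X'})$.

If $s=-1$, then $\sigma$ is holomorphic as a map $X'\to\overline X$ and as a map $\overline{X'}\to X$. The two expressions now give isomorphisms $\SH^{-\delta}(\overline X)\to\SH^\delta(X')$ and $\SH^\delta(X)\to\SH^{-\delta}(\overline{X'})$ respectively.

In each case both maps agree with Definition \ref{def:basic} over $\CC^*$, so they glue.
\end{proof}

It is clear from the formula that compositions and inverses of basic transformations are basic. The next statement combines the Torelli theorem of Biswas and Hoffmann with Fringuelli's computation of $\Aut(N)$. For $\SL(r,\CC)$ it goes back to Kouvidakis and Pantev \cite{KP}.

\begin{lemma}[{\cite{BHo} and \cite[Theorem A]{Fr}}]\label{lem:bundles}
Let $G$ be almost simple, and let $X$ and $X'$ have genus at least $4$. Every isomorphism $N(X)\to N(X')$ has the form
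$$E\ \longmapsto\ \sigma^*(\tau_*E\otimes P_\chi)$$
for a unique triple consisting of an isomorphism $\sigma:X'\to X$, a class $\tau\in\Out(G)$ fixing $\delta$, and an element $\chi\in H^1(X,Z(G))$.
\end{lemma}

\section{Infinitesimal neighbourhoods of smooth Hitchin fibres}\label{sec:local}

Fix an open ball $U\subset B^\circ$ and put $Y=h^{-1}(U)\subset M^\circ$. For $k\geq1$, let $\SO_k$ be the restriction to $Y$ of the sheaf $\SO_{\SH^\circ}/\lambda^k\SO_{\SH^\circ}$. Thus $\SO_1=\SO_Y$, and there are exact sequences
\begin{equation}\label{eq:seq}
0\too\SO_k\stackrel{\lambda}{\too}\SO_{k+1}\too\SO_1\too0 .
\end{equation}
Denote their connecting maps by $\beta_k:H^q(Y,\SO_1)\to H^{q+1}(Y,\SO_k)$, and put $\beta=\beta_1$. The reduction of $\beta_k$ modulo $\lambda$ is $\beta$.

The operator $\beta$ kills every class which lifts to $\SO_2$. In particular $\beta^2=0$, because $\beta(x)$ lifts to $\beta_2(x)$. The Leibniz rule for the \v{C}ech differential, applied to cochains lifted to $\SO_2$, shows that $\beta$ is a graded derivation of $H^*(Y,\SO_Y)$.

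\begin{lemma}\label{lem:derham}
There is an isomorphism of differential graded algebras
$$\big(\Omega^*(U),d\big)\ \cong\ \big(H^*(Y,\SO_Y),\beta\big)$$
which is $h^*$ in degree zero. In degree one it is induced by an isomorphism of vector bundles $\Omega^1_U\to R^1h_*\SO_Y$.
\end{lemma}

\begin{proof}
For a holomorphic $1$-form $\alpha$ on $U$, let $X_\alpha$ be the holomorphic vector field on $Y$ with $\iota_{X_\alpha}\Omega=h^*\alpha$. Then $\iota_{X_\alpha}\omega$ is a $\overline\partial$-closed $(0,1)$-form. Its class depends $\SO_U$-linearly on $\alpha$, so we obtain a homomorphism
$$\Theta:\Omega^1_U\too R^1h_*\SO_Y,\qquad \Theta(\alpha)=\kappa\,[\iota_{X_\alpha}\omega].$$

We first show that $\Theta$ is an isomorphism. By Grauert's theorem, $R^qh_*\SO_Y$ is locally free, with fibre $H^q(M_b,\SO)$ at $b$. Since $M_b$ is Lagrangian, the map $\alpha\mapsto X_\alpha$ identifies $T_b^*U$ with the space of holomorphic vector fields on the torus $M_b$. These fields are translation invariant, and translations act trivially on $H^1(M_b,\SO)$. To compute $\Theta$ at $b$ we may therefore replace $\omega|_{M_b}$ by its average over all translations. The average is a positive invariant $(1,1)$-form, so contraction with it is an isomorphism onto the invariant $(0,1)$-forms. Hence $\Theta$ is an isomorphism.

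Next we compute $\beta(f)$ for $f\in\SO(U)$, writing $f$ also for $h^*f$. We use the diffeomorphism in (F4). The $(0,1)$-vectors of the fibre over $\lambda$ form the kernel of $\Omega_\lambda$. For small $\lambda$ they are the vectors
$$w+\lambda\mu(w)+O(|\lambda|^2),\qquad w\in T^{0,1}M^\circ,$$
where $\mu(w)\in T^{1,0}M^\circ$ is defined by $\iota_{\mu(w)}\Omega+\kappa\,\iota_w\omega=0$. A local holomorphic extension of $f$ to $\SH^\circ$ has an expansion $f+\lambda f_1+O(|\lambda|^2)$ along the lines $\{x\}\times\CC$, with $f_1$ smooth. The extension is killed by the vectors above, so
$$w(f_1)\ =\ -df(\mu(w))\ =\ \Omega(\mu(w),X_{df})\ =\ \kappa\,\omega(X_{df},w).$$
Thus $\overline\partial f_1=\kappa\,\iota_{X_{df}}\omega$. The differences of the local functions $f_1$ form a \v{C}ech cocycle representing $\beta(f)$. With the appropriate sign convention for the Dolbeault isomorphism, this gives $\beta(f)=\Theta(df)$.

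On a complex torus, the cup product identifies $H^q(\SO)$ with $\bigwedge^qH^1(\SO)$. Since $U$ is Stein, the exterior powers of $\Theta$ give an isomorphism of graded algebras $\Omega^*(U)\to H^*(Y,\SO_Y)$. Under it the derivations $d$ and $\beta$ agree on functions, and both kill the differentials of functions. These elements generate $\Omega^*(U)$, so the two derivations agree.
\end{proof}

\begin{lemma}\label{lem:cohomology}
Let $k\geq1$.
\begin{enumerate}
\item Every global section of $\SO_{k+1}$ is congruent modulo $\lambda^k$ to an element of $\CC[\lambda]$.
\item The $\CC[\lambda]$-module $H^1(Y,\SO_k)$ is annihilated by $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reduction of the section modulo $\lambda$ is killed by $\beta$, so it is constant by Lemma \ref{lem:derham}. Subtract this constant, divide by $\lambda$ and use induction on $k$.

(2) The case $k=1$ is trivial. Assume the statement for $k$, and take $x\in H^1(Y,\SO_{k+1})$. Its reduction modulo $\lambda$ is killed by $\beta$. By Lemma \ref{lem:derham} and the Poincar\'e lemma, this reduction equals $\beta(f)$ for some $f\in\SO(U)$. By \eqref{eq:seq}, the class $x-\beta_{k+1}(f)$ comes from $H^1(Y,\SO_k)$, so it is annihilated by $\lambda$. The class $\beta_{k+1}(f)$ is also annihilated by $\lambda$, because multiplication by $\lambda$ on $\SO_{k+1}$ factors through the inclusion $\SO_{k+1}\to\SO_{k+2}$ of \eqref{eq:seq}.
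\end{proof}

For every $b\in U$, restriction identifies $H^1(Y,\CC)$ with $H^1(M_b,\CC)\cong\CC^{2n}$. Represent a class $e\in H^1(Y,\CC)$ by a locally constant \v{C}ech cocycle $(e_{ij})$. By Lemma \ref{lem:cohomology}(2), the cocycle $(\lambda e_{ij})$ is a coboundary in $\SO_3$. Hence there is a multivalued section $u_e$ of $\SO_3$ whose continuation along a loop $\gamma$ is
\begin{equation}\label{eq:periods}
u_e+\lambda\,e(\gamma).
\end{equation}
Fix one such $u_e$ for each $e$. Its reduction modulo $\lambda$ is single-valued, so it is a function $a_e\in\SO(U)$.

\begin{lemma}\label{lem:coordinates}
The differentials $da_e$ span $T_b^*U$ for every $b\in U$. Moreover, let $V$ be a holomorphic vector field on a neighbourhood of $Y$ in $\SH^\circ$ such that
$$V(\lambda)=0\qquad\text{and}\qquad V(u_e)\equiv0\pmod{\lambda^2}\quad\text{for all }e.$$
Then $V$ vanishes along $Y$.
\end{lemma}

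\begin{proof}
By construction, $\beta(a_e)$ is, up to sign, the image of $e$ in $H^1(Y,\SO_Y)$. The map $H^1(M_b,\CC)\to H^1(M_b,\SO)$ is surjective, so the first assertion follows from Lemma \ref{lem:derham}.

Choose a basis $e_1,\dots,e_{2n}$ of $H^1(Y,\CC)$, and write $u_i=u_{e_i}$ and $a_i=a_{e_i}$. We can choose it so that $a=(a_1,\dots,a_n)$ is a coordinate system on a smaller ball $U'\subset U$. On $U'$ we then have $a_{n+j}=F_j(a)$ for holomorphic functions $F_1,\dots,F_n$. Define multivalued holomorphic functions $z_j$ on $h^{-1}(U')$ by the equations
\begin{equation}\label{eq:z}
u_{n+j}-F_j(u_1,\dots,u_n)\ =\ \lambda z_j\qquad\text{in }\SO_2 .
\end{equation}
By \eqref{eq:periods}, continuation along $\gamma$ adds
$$e_{n+j}(\gamma)-\sum_{i=1}^n\frac{\partial F_j}{\partial a_i}(a)\,e_i(\gamma)$$
to $z_j$. This quantity is constant on each fibre $M_b$ with $b\in U'$. So $dz_j|_{M_b}$ is a single-valued holomorphic $1$-form, and its cohomology class is congruent to $e_{n+j}$ modulo the span of $e_1,\dots,e_n$. These $n$ forms are therefore linearly independent, and they trivialize the cotangent bundle of the torus $M_b$.

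Since $V(\lambda)=0$, the field $V$ restricts to a vector field $V_0$ on $Y$. The hypothesis gives $V_0(a_i)=0$ for all $i$, so $V_0$ is tangent to the fibres over $U'$. Applying $V$ to \eqref{eq:z} gives $V_0(z_j)=0$ for all $j$. Hence $V_0$ vanishes on $h^{-1}(U')$, and so on the connected manifold $Y$.
\end{proof}

\section{Vector fields on the Hodge moduli space}\label{sec:fields}

In this section $W$ is any connected $\CC^*$-invariant open set with $M^\circ\subset W\subset\SH^\circ$. A holomorphic tensor $T$ has \emph{weight} $m$ if $L_\xi T=mT$. For a vector field $V$ this means $[\xi,V]=mV$. Expanding $t\mapsto t^*T$ in a Laurent series on $\CC^*$ writes each holomorphic tensor on $W$ as a locally uniformly convergent sum of holomorphic tensors of integer weight.

\begin{proposition}\label{prop:functions}
Every holomorphic function on $W$ is an entire function of $\lambda$.
\end{proposition}

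\begin{proof}
Let $F$ have weight $m$. By Lemma \ref{lem:cohomology}(1), applied for all $k$, near a point of $Y$ the function $F$ is a power series in $\lambda$ with constant coefficients. The equation $\xi(F)=mF$ shows that this series is a multiple of $\lambda^m$ if $m\geq0$, and zero if $m<0$. As $W$ is connected, the same formula holds on all of $W$. An arbitrary function is thus a series $\sum_{m\geq0}c_m\lambda^m$, which converges on $\lambda(W)=\CC$.
\end{proof}

The next lemma deals with the two weights that the local computation will not exclude.

\begin{lemma}\label{lem:lowweight}
Let $V_0$ be a holomorphic vector field on $M^\circ$. Suppose that either
\begin{enumerate}
\item $V_0$ has weight $-1$, or
\item $V_0$ has weight $0$ and $dh(V_0)=0$.
\end{enumerate}
Then $V_0=0$.
\end{lemma}

\begin{proof}
(1) In cotangent coordinates $(q,p)$ on $T^*N^\circ$ we have $\xi=\sum_ip_i\,\partial/\partial p_i$. The coefficients of the $\partial/\partial q_i$ in $V_0$ are holomorphic and homogeneous of degree $-1$ in $p$, so they vanish. The coefficients of the $\partial/\partial p_i$ have degree $0$, so they depend only on $q$. Thus $V_0$ generates the translation of $T^*N^\circ$ by a holomorphic $1$-form on $N^\circ$. This form is zero by (F3), and $T^*N^\circ$ is dense in $M^\circ$.

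(2) The $1$-form $\eta=\iota_{V_0}\Omega$ has weight $1$. Over $B^\circ$ it vanishes on the tangent spaces of the fibres, because they are Lagrangian. The fibres are also compact and connected, so $\eta=h^*\alpha$ over $B^\circ$ for a holomorphic $1$-form $\alpha$ on $B^\circ$ of weight $1$.

We claim that $\alpha$ extends to $B$. The cone $h^{-1}(0)\cap T^*N^\circ$ has dimension at most $n$, so its nonzero vectors lie over a subset of $N^\circ$ of dimension at most $n-1$. Choose $E\in N^\circ$ outside this subset. The restriction $h_E:T_E^*N^\circ\to B$ is a weighted homogeneous polynomial map between vector spaces of dimension $n$, and $h_E^{-1}(0)=\{0\}$. It is therefore finite and surjective. The trace under $h_E$ of the holomorphic form $\eta|_{T_E^*N^\circ}$ is a holomorphic $1$-form on $B$, and it equals $\deg(h_E)\,\alpha$ on $B^\circ$. This proves the claim.

All the linear coordinates of $B$ have weight at least $2$, so $B$ has no nonzero holomorphic $1$-form of weight $1$. Hence $\alpha=0$, and then $V_0=0$.
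\end{proof}

\begin{theorem}\label{thm:fields}
Every holomorphic vector field on $W$ has the form $f(\lambda)\xi$, with $f$ entire.
\end{theorem}

\begin{proof}
It suffices to prove that a vector field $V$ of weight $m$ is a multiple of $\lambda^m\xi$ if $m\geq0$, and is zero if $m<0$.

We first reduce to the case $V(\lambda)=0$. The function $V(\lambda)$ has weight $m+1$. By Proposition \ref{prop:functions} it vanishes if $m\leq-2$, and it equals $c\lambda^{m+1}$ for a constant $c$ otherwise. If $m\geq0$, we subtract $c\lambda^m\xi$ from $V$. Suppose that $m=-1$ and $c\neq0$. Then $V$ is transverse to $M^\circ$, and each local section of $\SO_1$ has a unique lift $F$ to $\SO_2$ with $V(F)\equiv0\pmod\lambda$. These lifts glue, so $\beta$ vanishes on $\SO(U)$. This contradicts Lemma \ref{lem:derham}.

It remains to show that a vector field $V$ of weight $m$ with $V(\lambda)=0$ is zero. Suppose that it is not. The zero divisor of $\lambda$ on $W$ is the smooth connected hypersurface $M^\circ$. After dividing $V$ by a power of $\lambda$ and changing $m$ accordingly, we may assume that $V_0=V|_{M^\circ}$ is nonzero. It is a vector field of weight $m$ on $M^\circ$, and it does not vanish identically on $Y$.

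Both $V$ and $\xi$ preserve the ideal $(\lambda)$, so they act on $\SO_3$. Since $V(\lambda)=0$ and $\xi(\lambda)=\lambda$, formula \eqref{eq:periods} shows that $V(u_e)$ and $\xi(u_e)-u_e$ are single-valued sections of $\SO_3$. By Lemma \ref{lem:cohomology}(1) there are constants $p_e,q_e,p'_e,q'_e$ with
$$V(u_e)\equiv p_e+q_e\lambda,\qquad \xi(u_e)\equiv u_e+p'_e+q'_e\lambda\pmod{\lambda^2}.$$
Apply the identity $mV=[\xi,V]$ to $u_e$. Modulo $\lambda^2$ we get
$$m(p_e+q_e\lambda)\ \equiv\ \xi(p_e+q_e\lambda)-V(u_e)\ \equiv\ -p_e .$$
Consequently
\begin{equation}\label{eq:weights}
(m+1)\,p_e=0\qquad\text{and}\qquad m\,q_e=0\qquad\text{for all }e .
\end{equation}

If $m\neq0,-1$, then \eqref{eq:weights} gives $V(u_e)\equiv0\pmod{\lambda^2}$ for all $e$, so $V_0$ vanishes on $Y$ by Lemma \ref{lem:coordinates}. If $m=-1$, then $V_0=0$ by Lemma \ref{lem:lowweight}(1). If $m=0$, then $V_0(a_e)=p_e=0$ for all $e$. The $da_e$ span $T^*U$, so $dh(V_0)=0$ on $Y$, and hence on $M^\circ$. Then $V_0=0$ by Lemma \ref{lem:lowweight}(2). Each case is a contradiction.
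\end{proof}

Taking $W=\SH^\circ$, which is dense in the smooth locus of $\SH$, proves Theorem \ref{thm:introfields}.

\section{Restriction to the moduli space of semistable bundles}\label{sec:main}

The first two lemmas hold for every semisimple $G$ and every genus at least $3$. We mark the objects attached to $X'$ with a prime.

\begin{lemma}\label{lem:equivariant}
Let $\Phi:\SH\to\SH'$ be a biholomorphism. Then $\lambda'\circ\Phi=c\lambda$ for some $c\in\CC^*$, the map $\Phi$ is $\CC^*$-equivariant, and it restricts to an isomorphism of varieties $N\to N'$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:functions} and the density of $\SH^\circ$, we have $\lambda'\circ\Phi=\psi(\lambda)$ for an entire function $\psi$. The same applies to $\Phi^{-1}$, so $\psi$ is an automorphism of $\CC$. Write $\psi(\lambda)=c\lambda+c_0$ with $c\neq0$.

The map $\Phi$ identifies the smooth loci, so $\Phi^*\xi'$ is a holomorphic vector field on $\SH^\circ$. By Theorem \ref{thm:fields} it equals $f(\lambda)\xi$. Applying it to $\lambda'\circ\Phi$ gives
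$$c\lambda+c_0\ =\ c\lambda f(\lambda).$$
Hence $c_0=0$ and $f=1$. So $\Phi$ commutes with the actions of $\CC^*$ on $\SH^\circ$, and by continuity on all of $\SH$.

The set $\SA\cap\Phi^{-1}(\SA')$ is open and dense in $\SA$. For a point $x$ in it,
$$\Phi\big(\lim_{t\to0}t\cdot x\big)\ =\ \lim_{t\to0}t\cdot\Phi(x)\ \in\ N'.$$
The map $x\mapsto\lim_{t\to0}t\cdot x$ is the projection $\SA\to N^\circ$, so these limits are dense in $N$. Thus $\Phi(N)\subset N'$. By symmetry, $\Phi$ restricts to a biholomorphism $N\to N'$. It is algebraic because both varieties are projective.
\end{proof}

\begin{lemma}\label{lem:identity}
Let $\Phi$ be a holomorphic automorphism of $\SH$ which satisfies $\lambda\circ\Phi=\lambda$ and fixes $N$ pointwise. Then $\Phi$ is the identity.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:equivariant}, $\Phi$ is equivariant. Let $x$ be a point of the fibre $\SA_E$ over $E\in N^\circ$. As $t\to0$, the point $t\cdot\Phi(x)=\Phi(t\cdot x)$ tends to $(E,0)$. Since $\SA$ is open and invariant, it follows that $\Phi(x)\in\SA_E$. The resulting map $\SA_E\to\SA_E$ is holomorphic and homogeneous of degree one, so it is linear.

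Identify the tangent spaces of the vector space $\SA_E$ with $\SA_E$ itself. Then
$$V(x)\ =\ \Phi(x)-x$$
defines a holomorphic vector field on $\SA$. It satisfies $V(\lambda)=0$, because $\lambda$ is linear on each $\SA_E$ and is preserved by $\Phi$.

An irreducible hypersurface of $\SH^\circ$ which meets $M^\circ$ does so in codimension at most one in $M^\circ$. By (F3), no irreducible component of $\SH^\circ\setminus\SA$ of codimension one can therefore meet $M^\circ$. Remove all such components from $\SH^\circ$, and call the result $W$. This is a connected invariant open set containing $M^\circ$ and $\SA$, and $W\setminus\SA$ has codimension at least two. By Hartogs' theorem, $V$ extends to $W$.

Theorem \ref{thm:fields} now gives $V=f(\lambda)\xi$, and $V(\lambda)=0$ forces $f=0$. So $\Phi$ is the identity on the dense subset $\SA$, and hence on $\SH$.
\end{proof}

\begin{theorem}\label{thm:hodge}
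Let $G$ be almost simple, and let $X$ and $X'$ have genus at least $4$. Every biholomorphism $\Phi:\SH(X)\to\SH(X')$ is the restriction of $\ST_{\sigma,\tau,\chi,c}$ for a unique quadruple $(\sigma,\tau,\chi,c)$ with $\sigma$ holomorphic.
\end{theorem}

\begin{proof}
Lemma \ref{lem:equivariant} provides a constant $c$ and an isomorphism $\Phi|_N:N\to N'$. Let $(\sigma,\tau,\chi)$ be the triple attached to $\Phi|_N$ by Lemma \ref{lem:bundles}. The automorphism $\ST_{\sigma,\tau,\chi,c}^{-1}\circ\Phi$ of $\SH$ preserves $\lambda$ and fixes $N$ pointwise. It is the identity by Lemma \ref{lem:identity}. The quadruple is unique, because $\lambda'\circ\Phi$ determines $c$ and $\Phi|_N$ determines $(\sigma,\tau,\chi)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be almost simple, and let $X$ and $X'$ have genus at least $4$. Every biholomorphism $\Phi:\SD(X)\to\SD(X')$ equals $\ST_{\sigma,\tau,\chi,c}$ for a unique quadruple $(\sigma,\tau,\chi,c)$.
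\end{theorem}

\begin{proof}
We claim that $\lambda^{-1}(\{0,\infty\})$ is the union of the irreducible compact analytic subsets of $\SD(X)$ of dimension at least two. By (F2), each point over $0$ or $\infty$ lies on an irreducible component of a Hitchin fibre, which is compact and has dimension at least $n\geq2$. Conversely, suppose that such a subset contains a point over some $\lambda_0\in\CC^*$. It then meets $\lambda^{-1}(\lambda_0)\cong R(X)$ in a compact analytic set of positive dimension. This is impossible because $R(X)$ is affine, and the claim follows.

The fibres over $0$ and $\infty$ are connected, so $\Phi$ either respects or exchanges them. The Chevalley involution of $G$ acts by $-1$ on $\pi_1(G)$. Together with the antiholomorphic identity map $\overline{X'}\to X'$, it defines a basic transformation $\SD(X')\to\SD(\overline{X'})$ which exchanges the two fibres. After composing with it if necessary, we may assume that $\Phi$ maps the fibre over $\infty$ onto the fibre over $\infty$.

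Then $\Phi$ restricts to a biholomorphism of Hodge moduli spaces. By Theorem \ref{thm:hodge}, it agrees on the dense subset $\SH(X)$ with a basic transformation, so the two maps are equal. The sign $s$ is determined by whether $\Phi$ exchanges the two fibres. Uniqueness then follows from the uniqueness in Theorem \ref{thm:hodge}.
\end{proof}

Let $\Aut^\pm(X)$ be the finite group of conformal and anticonformal automorphisms of $X$, with sign character $s$. Put
$$\Gamma\ =\ \{(\tau,\sigma)\in\Out(G)\times\Aut^\pm(X)\ \mid\ \tau(\delta)=s(\sigma)\delta\}.$$
Taking $X'=X$ in Theorem \ref{thm:main} gives the automorphism group.

\begin{corollary}
If $G$ is almost simple and $g\geq4$, then
$$\Aut(\SD(X))\ \cong\ \CC^*\rtimes\big(H^1(X,Z(G))\rtimes\Gamma\big).$$
Here $H^1(X,Z(G))$ acts trivially on $\CC^*$, and $(\tau,\sigma)$ acts by $c\mapsto c^{s(\sigma)}$.
\end{corollary}

The \emph{twistor lines} are the sections of $\lambda$ given over $\CC^*$ by the flat connections $\nabla+\lambda^{-1}\varphi+\lambda\varphi^*$, where $(\nabla,\varphi)$ solves Hitchin's equations. The complex structure of $\SD(X)$ determines this family up to rescaling.

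\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, every biholomorphism $\SD(X)\to\SD(X')$ sends twistor lines to twistor lines after composition with the action of a positive real number.
\end{corollary}

\begin{proof}
After such a composition the map is $\ST_{\sigma,\tau,\chi,c}$ with $|c|=1$. Represent $\tau$ by an automorphism preserving a maximal compact subgroup. Then $\tau$ and $\chi$ act on the solutions of Hitchin's equations, so we may assume that both are trivial. Since $c^{-1}=\overline c$, the line of $(\nabla,\varphi)$ is sent to the line of $(\sigma^*\nabla,\,c\,\sigma^*\varphi)$ if $s=1$, and to the line of $(\sigma^*\nabla,\,c\,\sigma^*\varphi^*)$ if $s=-1$.
\end{proof}

\section{The case of the general linear group}\label{sec:GL}

The theorems do not extend to reductive groups. Take $G=\GL(r,\CC)$ with $r\geq1$, and regard a $\lambda$-connection as an operator $D:E\to E\otimes K_X$ on a vector bundle of degree zero. For a nonzero $\eta\in H^0(X,K_X)$ and an entire function $f$, the map
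$$(E,D)\ \longmapsto\ \big(E,\ D+f(\lambda)\,\eta\cdot\operatorname{id}_E\big)$$
is a holomorphic automorphism of the Hodge moduli space. It is not algebraic if $f$ is transcendental. Tensoring with flat line bundles gives a further group $\Hom(\pi_1(X),\CC^*)$ of automorphisms, which acts on the whole Deligne--Hitchin space.

The first family, with $f$ constant, is generated by vector fields of weight $-1$. The second is generated by vector fields of weight $0$ which are tangent to the Hitchin fibres. Thus both of the weights allowed by \eqref{eq:weights} occur for $\GL(r,\CC)$, and it is Lemma \ref{lem:lowweight} that fails.

\end{document}
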